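# A short proof of the reduction theorem for irreducible restrictions of representations of symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleshchev, Morotti and Tiep proved that, apart from explicit exceptions, a subgroup of $S_n$ acting irreducibly on a simple $S_n$-module of dimension greater than one is 3-homogeneous. We give a short elementary proof, valid in all characteristics, by computing with sums of transpositions and 3-cycles. The proof also removes one of their exceptional cases.

## 1. Introduction

Let $F$ be an algebraically closed field of characteristic $p\ge 0$. The simple $FS_n$-modules $D^\lambda$ are labelled by the $p$-regular partitions of $n$ (all partitions if $p=0$). Write $h(\lambda)$ for the number of parts of $\lambda$, and define $\lambda^{\mathsf M}$ by $D^{\lambda^{\mathsf M}}\cong D^\lambda\otimes\mathrm{sgn}$. The partition $\lambda$ is *JS* (Jantzen–Seitz) if $D^\lambda$ is irreducible over $S_{n-1}$.

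Let $\beta_n$ be the partition $(n-r,r)$ with $n-2r\in\{1,2\}$. For $p=2$, the module $D^{\beta_n}$ is the *basic spin module*. A subgroup of $S_n$ is *$k$-homogeneous* if it is transitive on $k$-subsets. Subgroups are considered up to conjugacy.

**Theorem.** *Let $n\ge 8$, $\dim D^\lambda>1$ and $G\le S_n$. If $D^\lambda$ is irreducible over $G$, then one of the following holds.*

- (a) *$G$ is 3-homogeneous.*
- (b) *$G$ is 2-transitive and $\min(h(\lambda),h(\lambda^{\mathsf M}))=2$.*
- (c) *$G\le S_{n-1}$ and $\lambda$ is JS.*
- (d) *$p=2$, $n\equiv2\pmod 4$, $\lambda=(n-1,1)$, $G\le S_{n/2}\wr S_2$ and $G\not\le S_{n/2}\times S_{n/2}$.*
- (e) *$p=2$ and $D^\lambda$ is the basic spin module.*

### Previous results

Irreducible restrictions from $S_n$ were classified by Saxl [Sa] for $p=0$, and by Brundan and Kleshchev [BK] for $p>3$, building on Kleshchev and Sheth [KS]. After partial results in [KST], Kleshchev, Morotti and Tiep [KMT1, Theorem A] proved the theorem above with one further alternative:

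- (f) $p=2$, $n$ is even, $G$ is 2-transitive, $h(\lambda)\ge3$, and for some $j$ we have $\lambda_j=\lambda_{j+1}+2$ and
$$\lambda_1\equiv\dots\equiv\lambda_{j-1}\not\equiv\lambda_j\equiv\lambda_{j+1}\not\equiv\lambda_{j+2}\equiv\dots\equiv\lambda_{h(\lambda)}\pmod 2 .$$

Theirs is the only previous proof I know. It uses the modular branching rules, the Mullineux algorithm, the submodule structure of several permutation modules, and results of Morotti [Mo] on $\operatorname{End}_F(D^\lambda)$. It also uses the classification of irreducible restrictions to Young subgroups, the main results of [KS] and [BK], and, for $p=3$, the list of 2-transitive groups.

The sequel [KMT2] classifies the irreducible restrictions, using [KMT1] and the classification of finite simple groups. Its list shows after the fact that (f) is redundant.

### What is new

The contribution of this paper is the proof. It establishes [KMT1, Theorem A] in every characteristic, without alternative (f), and it uses none of the results just listed. Beyond textbook algebra, it needs only the construction of $D^\lambda$ from polytabloids. The supplementary Theorems B and C of [KMT1], which refine (d) and (e), are neither used nor reproved.

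By Schur's lemma, the sum of the transpositions over a $G$-orbit of pairs acts as a scalar. So does the sum of the 3-cycles over a $G$-orbit of triples. This forces the indicator function of the orbit to satisfy certain linear equations. We solve these equations directly, using the fact that the function takes only the values 0 and 1. In characteristic 2, two kinds of solution survive: complete bipartite graphs and two-graphs. We treat both by multiplying operators, so we use $\operatorname{End}_F(D^\lambda)$ as an algebra and not only as a module.

### Credit

The use of these sums comes from [KS], [BK, §3] and [KMT1, §6]. The statements of Lemmas 4 and 5 are also contained in those papers; we give direct proofs with no induction on $n$. Lemma 1 is classical (see [Be] for spin modules). Lemma 2 is the argument of James's submodule theorem [J, 4.8].

For two-graphs and their relation to graphs modulo cuts, see [Se]. The elements $L_a$ in Section 5 are the conjugates of the last Jucys–Murphy element. The double count used for $p=3$ is the one behind Plotkin's bound for codes.

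## 2. Notation and standard facts

Let $\Omega=\{1,\dots,n\}$. We abbreviate $\{a,b\}$ to $ab$, and similarly for larger sets. For $T\subseteq\Omega$, let $S_T$ be the symmetric group on $T$, and put
$$P_T=\sum_{\sigma\in S_T}\sigma,\qquad N_T=\sum_{\sigma\in S_T}\operatorname{sgn}(\sigma)\,\sigma .$$
Let $X_T$ be the sum of the transpositions in $S_T$, and $C_T$ the sum of its 3-cycles. For a triple $T$,
$$P_T=1+X_T+C_T,\qquad N_T=1-X_T+C_T .$$
We have $P_TN_{T'}=0$ whenever $|T\cap T'|\ge2$, because $(1+\tau)(1-\tau)=0$ for a transposition $\tau$.

We recall the construction of $D^\lambda$ from [J, §§4, 11]. The permutation module $M^\lambda$ has the $\lambda$-tabloids as an orthonormal basis. For a $\lambda$-tableau $t$, let $\kappa_t$ be the product of the $N_K$ over the columns $K$ of $t$, and let $e_t=\kappa_t\{t\}$. Then $\kappa_tx=\langle x,e_t\rangle e_t$ for all $x\in M^\lambda$. The module $D^\lambda$ is the span of the $e_t$, modulo the radical of the form on that span. It therefore carries a nondegenerate invariant symmetric form.

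Let $v_t$ be the image of $e_t$ in $D^\lambda$. Then $v_t\neq0$, $\sigma v_t=v_{\sigma t}$ and $\kappa_tD^\lambda=Fv_t$. Since $N_T$ kills every tabloid having two points of $T$ in the same row, we obtain:

- **(S1)** For a triple $T$, we have $N_TD^\lambda=0$ if and only if $h(\lambda)\le2$.
- **(S2)** A product $N_{a_1b_1}\cdots N_{a_kb_k}$ over $k$ disjoint pairs is nonzero on $D^{(n-r,r)}$ if and only if $k\le r$.

If $p=2$, then $N_T=P_T$, and $v_t$ depends only on the partition of $\Omega$ into the columns of $t$.

We also use Brauer's permutation lemma: the number of self-dual simple $FG$-modules equals the number of $p$-regular conjugacy classes of $G$ closed under inversion. This holds because the Brauer character table is invertible, and inversion permutes both its rows and its columns. In a group of odd order, only the identity is conjugate to its inverse. Hence:

- **(S3)** A group of odd order has no nontrivial self-dual simple module over $F$.

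**Lemma 1.** *Let $p=2$, $n\geq 3$, and let $T$ be a triple. Then $X_TD^\lambda=0$ if and only if $\lambda=\beta_n$.*

*Proof.* We may take $T=123$. Suppose $X_TD^\lambda=0$. Then $P_T=(1+(12))X_T$ kills $D^\lambda$, so $\lambda=(n-r,r)$ by (S1). If $n-2r\ge3$, choose $t$ having $\{1\},\{2\},\{3\}$ as columns. Then $X_Tv_t=3v_t\ne0$, a contradiction. Thus $\lambda=\beta_n$.

For the converse, it now suffices to find one nonzero finite-dimensional module killed by $X_T$, since its composition factors must all be $D^{\beta_n}$. Take the Clifford algebra of the quadratic form $\sum x_i^2+\sum x_ix_{i+1}$ on $F^{n-1}$. Its generators satisfy
$$\gamma_i^2=1,\qquad \gamma_i\gamma_{i+1}+\gamma_{i+1}\gamma_i=1,\qquad \gamma_i\gamma_j=\gamma_j\gamma_i\quad(|i-j|>1).$$
Hence $\gamma_i\gamma_{i+1}\gamma_i=\gamma_i+\gamma_{i+1}=\gamma_{i+1}\gamma_i\gamma_{i+1}$. So $(i,i+1)\mapsto\gamma_i$ defines a representation of $S_n$, in which $X_{123}$ acts as $\gamma_1+\gamma_2+\gamma_1\gamma_2\gamma_1=0$. ∎

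From now on $n\ge8$ and $D=D^\lambda$. We identify elements of $FS_n$ with the operators they induce on $D$.

## 3. Flat functions

A *$k$-frame* $\Phi=(a_1b_1|\cdots|a_kb_k)$ is a list of $k$ ordered pairs formed from $2k$ distinct points. A *transversal* of $\Phi$ is a $k$-set containing one point of each pair. For a function $f$ from $k$-sets to an abelian group, put
$$\Delta_\Phi f=\sum_{T\text{ transversal}}\varepsilon(T)f(T),\qquad \varepsilon(T)=(-1)^{|T\cap\{b_1,\dots,b_k\}|}.$$
Call $f$ **flat** if $\Delta_\Phi f=0$ for every $k$-frame $\Phi$. For $k=2$ this says
$$f(ax)-f(bx)=f(ay)-f(by)\qquad\text{for distinct }a,b,x,y.$$

A family $z=(z_T)$ of operators on $D$, indexed by $k$-sets, is *equivariant* if $\sigma z_T\sigma^{-1}=z_{\sigma T}$ for all $\sigma\in S_n$. All $k$-frames are conjugate, so such a family is flat as soon as $\Delta_\Phi z=0$ for one frame.

Let $\nabla_\Phi$ be the composite of the $k$ commuting maps $\theta\mapsto\theta-(a_ib_i)\theta(a_ib_i)$ on $\operatorname{End}_F(D)$. It kills every operator that commutes with some $(a_ib_i)$.

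**Lemma 2.** *Let $z$ be equivariant and let $f$ be an $F$-valued function on $k$-sets. Then*
$$\nabla_\Phi\Big(\sum_Tf(T)z_T\Big)=(\Delta_\Phi f)(\Delta_\Phi z).$$
*In particular, if $\sum_Tf(T)z_T$ is a scalar, then $f$ or $z$ is flat.*

*Proof.* If $T$ is a transversal, then $\nabla_\Phi z_T=\varepsilon(T)\Delta_\Phi z$. Otherwise $T$ misses one of the pairs, and $\nabla_\Phi z_T=0$. This proves the formula. The last assertion follows since $\nabla_\Phi$ kills scalars. ∎

For $k=3$, the map $\nabla_\Phi$ also kills every transposition. So the three families $(P_T)$, $(N_T)$, $(C_T)$ indexed by triples satisfy $\Delta_\Phi P=\Delta_\Phi N=\Delta_\Phi C$.

For a function $f$ on $k$-sets with values in an $\mathbb F_2$-vector space, let $\delta f(Q)$ be the sum of $f$ over the $k$-subsets of the $(k+1)$-set $Q$. Then $\delta\delta f=0$. We often use that a function on $k$-sets is constant if replacing one point never changes its value.

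**Lemma 3.** *Let $g$ be a function on the pairs of a finite set with at least four points.*

1. *If $g$ is integer-valued and flat, and its degree $\deg x=\sum_{y\neq x} g(xy)$ is independent of $x$, then $g$ is constant.*
2. *If $g$ takes values in an $\mathbb F_2$-vector space, then $g$ is flat if and only if $\delta g$ is constant.*
3. *If $g$ is $\mathbb F_2$-valued and $\delta g=0$, then $g$ is a cut: the indicator function of the pairs joining some set $A$ to its complement.*

*Proof.* (1) The difference $g(ax)-g(bx)$ is independent of $x\ne a,b$. Its sum over these $x$ is $\deg a-\deg b=0$, so it vanishes.

(2) We have $\delta g(abx)+\delta g(aby)=\Delta_{(ab|xy)}g$.

(3) Fix a point $o$. Put $u(o)=0$, and $u(x)=g(ox)$ for $x\neq o$. Then $g(xy)=u(x)+u(y)$. ∎

We next find out what flatness of the transpositions, or of the 3-cycles, says about $D$.

**Lemma 4.** *If the family of transpositions $ab\mapsto(ab)$ is flat on $D$, then either $\dim D=1$, or $p=2$ and $\lambda=\beta_n$.*

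*Proof.* Let $p\ne2$. Squaring $(13)+(24)=(14)+(23)$ gives $(13)(24)=(14)(23)$ on $D$. So $(12)(34)$ acts trivially. Hence $A_n$ acts trivially and $\dim D=1$.

Let $p=2$. By Lemma 3(2), the operator $X_T$ is the same for all triples $T$. It therefore commutes with $S_n$ and is a scalar. If the scalar is zero, apply Lemma 1. Otherwise the identity $(123)X_{123}=X_{123}$ shows that 3-cycles act trivially, so $\dim D=1$. ∎

**Lemma 5.** *If the family $(C_T)$ indexed by triples is flat on $D$, then $\min(h(\lambda),h(\lambda^{\mathsf M}))\le2$.*

*Proof.* The family $(P_T)$ is also flat. For distinct $x,y,z>3$, multiply $\Delta_{(12|x3|yz)}P=0$ on the right by $N_{123}$. The transversals containing 3 contribute zero, and we get
$$(P_{1xy}-P_{2xy})N_{123}=(P_{1xz}-P_{2xz})N_{123}.$$
Therefore
$$R=(P_{1xy}-P_{2xy})N_{123}\quad\text{is independent of the pair }xy\subseteq\{4,\dots,n\}.\tag{1}$$

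*Case $p\ne2$.* Put $Q=P_{145}N_{123}$, so that $R=(1+(12))Q$. We have $(14)Q=(15)Q=Q$ and
$$\big(1+(12)+(24)+(25)\big)Q=P_{1245}N_{123}=0 .$$
Using $(14)(12)=(24)(14)$ and $(15)(12)=(25)(15)$, we obtain
$$\big(1+(14)+(15)\big)R=3Q+\big((12)+(24)+(25)\big)Q=2Q .$$
Taking $xy=67$ in (1) shows that $(67)R=R$. Hence $(67)Q=Q$.

The hypothesis also holds for $D\otimes\mathrm{sgn}$. The same conclusion for that module says that $(1+(67))N_{145}P_{123}=0$ on $D$. Take adjoints with respect to the invariant form, and conjugate by $(24)(35)$. This gives $Q(1+(67))=0$. Since $(67)$ commutes with $Q$, we get $2Q=0$.

Thus $P_TN_{T'}=0$ for any two triples that meet. Multiplying $\Delta_{(41|52|63)}P=0$ on the right by $N_{123}$ now gives $P_{456}N_{123}=0$. So $P_TN_{T'}=0$ for all triples $T,T'$.

The submodule $\sum_{T'}N_{T'}D$ is $0$ or $D$. Hence either all $N_{T'}$ or all $P_T$ vanish on $D$. Apply (S1) to $D$ or to $D\otimes\mathrm{sgn}$.

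*Case $p=2$.* Suppose $h(\lambda)\ge3$. The parts of $\lambda$ are distinct, so there is a tableau $t$ having $\{1,2,3\}$, $\{4,5\}$ and $\{6\}$ among its columns. Let $t'=(26)(34)t$, in which these columns become $\{1,4,6\}$, $\{3,5\}$ and $\{2\}$.

A tabloid occurring in $e_t$ is killed by $P_{35}P_{146}$ unless it has $1,4,6$ in distinct rows and $3,5$ in distinct rows. This forces the points $6,4,1,5,3,2$ successively into rows $1,2,3,1,2,1$. Hence
$$P_{35}P_{146}\,v_t=v_{t'}\neq0.\tag{2}$$

Now $v_t\in N_{123}D$, and $P_{145}v_t=P_{245}v_t=0$ because $(45)$ fixes $v_t$. So (1) gives
$$P_{146}v_t=P_{246}v_t=(12)P_{146}v_t.$$
By (2), the transposition $(12)$ fixes $v_{t'}$. Conjugating by $(26)(34)$, we see that $(16)$ fixes $v_t$. But then $P_{146}v_t=0$, contradicting (2). ∎

## 4. Proof of the theorem: orbits on pairs

Assume the hypotheses of the theorem, and assume that (e) fails. By Schur's lemma, an operator commuting with $G$ is a scalar. Lemmas 2 and 4 give, for any $F$-valued function $g$ on pairs:
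$$\text{if }\ \sum_{ab}g(ab)\,(ab)\ \text{ is a scalar on }D,\text{ then }g\text{ is flat.}\tag{3}$$
In particular,
$$X_A\text{ is not a scalar when }2\le|A|\le n-2.\tag{4}$$
Indeed, a 2-frame with $a_1,a_2\in A$ and $b_1,b_2\notin A$ has exactly one transversal inside $A$.

### Step 1. If $G$ is intransitive, then (c) holds

If $A$ is an orbit, then $X_A$ commutes with $G$. By (4), $|A|$ is $1$ or $n-1$. So $G\le S_{n-1}$, and $D$ is irreducible over $S_{n-1}$.

### Step 2. If $G$ is transitive but not 2-homogeneous, then (d) holds

Let $g$ be the indicator function of an orbit on pairs. It is nonconstant and has constant degree. By (3), it is flat as an $F$-valued function.

The integers $\Delta_\Phi g$ lie in $[-2,2]$. If $p\ne2$, they must therefore be zero, contradicting Lemma 3(1). So $p=2$.

By Lemma 3(2) and (3), $g$ or $1+g$ is the cut of a partition $\Omega=A\sqcup B$ into nonempty sets. The group $G$ preserves this partition and is transitive. Thus $|A|=|B|=m=n/2$, $G\le S_m\wr S_2$ and $G\not\le S_A\times S_B$. It remains to show that $m$ is odd and $\lambda=(n-1,1)$.

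Choose a simple $S_A\times S_B$-submodule $U\boxtimes V$ of $D$. Together with its image under an involution exchanging $A$ and $B$, it spans $D$. The central element $X_A$ of $F[S_A\times S_B]$ acts as a scalar on each of these two simple submodules. By (4), the two scalars are different. Hence
$$D\cong(U\boxtimes V)\oplus(V\boxtimes U)\quad\text{over }S_A\times S_B.\tag{5}$$

*The partition $\lambda$ has two rows.* The central element $C_A$ is also a scalar on each summand. So on $D$ it is a linear combination of $1$ and $X_A$. Take a 3-frame $\Phi$ with all $a_i\in A$ and all $b_i\in B$. Since $\nabla_\Phi$ kills scalars and transpositions, Lemma 2 gives
$$\Delta_\Phi C=\nabla_\Phi C_A=0.$$
By Lemma 5, $\lambda=(n-r,r)$ for some $r\ge1$.

*The number $m$ is odd.* By (S1), every triple $T$ satisfies $P_T=0$ on $D$, that is, $C_T=1+X_T$. Expanding the square in characteristic 2 gives
$$X_A^2=\binom m2+C_A=\binom m2+\binom m3+(m-2)X_A .$$
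If $m$ were even, then $X_A^2$ would be a scalar and $X_A$ would have only one eigenvalue. So $m$ is odd, and $m\ge5$.

*We have $r=1$.* By (S1), we may write $U=D^{(m-i,i)}$ and $V=D^{(m-j,j)}$. By symmetry, assume $i\ge j$. If $j=0$, then $P_{aa'}P_{bb'}$ kills both summands of (5) for $aa'\subset A$ and $bb'\subset B$. So $r=1$ by (S2), as required.

Suppose $j\ge1$. Apply (S2) with $i$ pairs in $A$ and one pair in $B$. The product is nonzero on $U\boxtimes V$, so $r\ge i+1$. If $A$ contained $i+1$ disjoint pairs, the corresponding product would kill $U$ and $V$, hence $D$, contradicting (S2). So $i=(m-1)/2\ge2$. Thus $r\ge3$ and $U$ is the basic spin module of $S_m$.

By Lemma 1 and (5), $X_TX_{T'}=0$ on $D$ for triples $T\subset A$ and $T'\subset B$. By conjugation, $X_{456}X_{123}=0$ on $D$.

As $\lambda\ne\beta_n$, we have $n-2r\ge3$. So there is a $\lambda$-tableau $t$ with columns including
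$$\{1\},\ \{2\},\ \{3\},\ \{4,7\},\ \{5,8\},\ \{6,9\}.$$
Let $t'=(14)(25)(36)t$ and $E=P_{17}P_{28}P_{39}$. The tabloids of $e_t$ not killed by $E$ have $7,8,9$ in the second row, and hence $4,5,6$ in the first. So $Ev_t=v_{t'}$.

Also $X_{123}v_t=v_t$, $X_{456}v_{t'}=v_{t'}$, and $E$ commutes with $X_{456}$. Therefore
$$0=EX_{456}X_{123}v_t=X_{456}Ev_t=v_{t'},$$
a contradiction. This proves (d).

### Step 3. If $G$ is 2-homogeneous, then it is 2-transitive

The module $D$ is self-dual, so $|G|$ is even by (S3). An involution in $G$ interchanges the points of some pair. By 2-homogeneity, the points of every pair can be interchanged, so $G$ is 2-transitive.

## 5. Proof of the theorem: orbits on triples

We may now assume that $G$ is 2-transitive. Suppose that both (a) and (b) fail; we derive a contradiction. As $\dim D>1$, we have $h(\lambda),h(\lambda^{\mathsf M})\ge3$.

Let $f$ be the indicator function of an orbit on triples. It is nonconstant, and every pair lies in the same number $\ell$ of triples of the orbit. The operator $\sum_Tf(T)C_T$ is a scalar. So $f$ is flat as an $F$-valued function, by Lemmas 2 and 5.

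For $a\ne b$, define a function on the pairs of $\Omega\setminus ab$ by
$$\varphi_{ab}(xy)=f(axy)-f(bxy)\in\{0,1,-1\}.$$
It is flat as an $F$-valued function. Its integer degrees are all zero:
$$\sum_y\varphi_{ab}(xy)=(\ell-f(abx))-(\ell-f(abx))=0.\tag{6}$$
Since $f$ is nonconstant, some $\varphi=\varphi_{ab}$ is nonzero.

### The case $p\ne2,3$

The integers $\Delta_\Phi\varphi$ lie in $[-4,4]$ and vanish in $F$, so they are zero. Lemma 3(1) and (6) give $\varphi=0$, a contradiction.

### The case $p=3$

By flatness, the element
$$u(x)=\tfrac12\big(\varphi(xy)+\varphi(xz)-\varphi(yz)\big)\in\mathbb F_3$$
does not depend on the pair $yz\subseteq\Omega\setminus abx$. It satisfies $\varphi(xy)\equiv u(x)+u(y)\pmod 3$.

Let $n_0,n_+,n_-$ count the points where $u=0,1,-1$. At a point of each of these three kinds, if there is one, equation (6) reads respectively
$$n_+=n_-,\qquad n_+=n_0+1,\qquad n_-=n_0+1 .$$
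Since $u\ne0$, we may assume $n_+>0$, interchanging $a$ and $b$ if necessary. Then $n_+=n_0+1$. As $n-2>1$, it follows that $n_0>0$ or $n_->0$, and in either case $n_-=n_+$.

Write $k=n_+=n_-$. Then $n_0=k-1$ and $n-2=3k-1$. Since $n\ge8$, we have $k\ge3$. The number of pairs on which $\varphi$ is nonzero is
$$2k(k-1)+2\binom k2=3k(k-1).$$
By 2-transitivity, this number is the same for every $\varphi_{ab}$.

On the other hand, for a fixed pair $xy$, exactly $\ell(n-2-\ell)$ pairs $ab$ disjoint from $xy$ satisfy $f(axy)\ne f(bxy)$. Double counting gives
$$3k(k-1)=\ell(n-2-\ell)\le\tfrac14(3k-1)^2 .$$
This says $3k(k-2)\le1$, which is false for $k\ge3$.

### The case $p=2$

From here on, we regard $f$ and $\varphi_{ab}$ as $\mathbb F_2$-valued.

**Claim 1.** *We have $f=\delta g$ for a function $g$ on pairs, and $g$ is not flat.* (Thus the orbit is a two-graph.)

By Lemma 3(2), $\delta\varphi_{ab}$ is constant. By 2-transitivity, the constant does not depend on $ab$. It is zero, because $\varphi_{ab}+\varphi_{bc}+\varphi_{ac}=0$ on pairs disjoint from $abc$. Now
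$$\delta f(axyz)+\delta f(bxyz)=\delta\varphi_{ab}(xyz)=0,$$
so $\delta f$ is constant. A 5-set has five 4-subsets and $\delta\delta f=0$, so $\delta f=0$.

Put $g(xy)=f(xyn)$ if $n\notin xy$, and $g(xy)=0$ otherwise. Then $\delta g=f$. Since $f$ is nonconstant, $g$ is not flat by Lemma 3(2).

**Claim 2.** *Let $L_a=\sum_{x\ne a}(ax)$. The operators $L_a+L_b$ on $D$ commute with one another.*

Put $Y_{ab}=\sum_{x\ne a,b}C_{abx}$. In characteristic 2,
$$Y_{ab}=(ab)(L_a+L_b)=[L_a,L_b].\tag{7}$$
The first equality follows from $(ab)\big((ax)+(bx)\big)=C_{abx}$. For the second, the nonzero terms of the commutator are $[(ab),(bx)]$, $[(ax),(ab)]$ and $[(ax),(bx)]$ for $x\neq a,b$. Each equals $C_{abx}$.

The operator $\sum_{ab}g(ab)Y_{ab}=\sum_Tf(T)C_T$ is a scalar, and $g$ is not flat. So the equivariant family $(Y_{ab})$ is flat by Lemma 2. By Lemma 3(2), the operator
$$Z=Y_{ab}+Y_{bc}+Y_{ac}$$
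is independent of the triple $abc$. It therefore commutes with $S_n$ and is a scalar. The first equality in (7) gives
$$P_{abc}Z=P_{abc}\big((L_a+L_b)+(L_b+L_c)+(L_a+L_c)\big)=0 .$$
But $P_{abc}\ne0$ on $D$ by (S1), so $Z=0$.

The second equality in (7) now gives $[L_a+L_c,\,L_b+L_c]=Z=0$. For fixed $c$, the operators $L_a+L_c$ span all the $L_a+L_b$, so the claim follows.

**Claim 3.** *All the $L_a$ are equal on $D$.*

For $w\in F^n$, let
$$D_w=\{v\in D:(L_a+L_b)v=(w_a+w_b)v\text{ for all }a,b\}.$$
This space depends only on the class of $w$ modulo constant vectors. The spaces belonging to distinct classes form a direct sum, and $\sigma D_w=D_{\sigma w}$. By Claim 2, some $D_w$ contains a vector $v\ne0$.

Suppose $w$ is not constant, say $w_1\ne w_2$. Consider the equation
$$(w_1+w_3)v=(L_1+L_3)v=\sum_{x\ne1,3}\big((1x)v+(3x)v\big).$$
The term $(12)v$ lies in $D_{(12)w}$. We check that every other term belongs to a different class.

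Let $\tau$ be a transposition or the identity, and suppose that $\tau w-(12)w$ is constant. Some point is fixed by both $\tau$ and $(12)$, so the constant is zero. Then $\tau w$ differs from $w$ in coordinates 1 and 2, which forces $\tau=(12)$.

The direct sum decomposition therefore gives $(12)v=0$, which is absurd. So $w$ is constant. Then $D_w$ is a nonzero $S_n$-submodule, and hence equals $D$. This proves the claim.

**Conclusion.** Let $H=\sum_{ab}g(ab)\,(ab)$ and let $\sigma\in G$. We have $\delta(g+\sigma g)=f+\sigma f=0$. By Lemma 3(3), $g+\sigma g$ is the cut of a partition $\Omega=A\sqcup B$, possibly with an empty part.

This cut is the symmetric difference of two graphs with equally many edges. So $|A||B|$ is even, and we may assume that $|A|$ is even. By Claim 3,
$$H+\sigma H\sigma^{-1}=\sum_{a\in A,\ b\in B}(ab)=\sum_{a\in A}L_a=0\quad\text{on }D .$$
Thus $H$ commutes with $G$ and is a scalar. By (3), $g$ is flat, contradicting Claim 1. This completes the proof of the theorem. ∎
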